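\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remark}
\newtheorem{quest}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\cu}{\subseteq}
\newcommand{\CAT}{{\rm CAT(0)}}
\newcommand{\wh}{\widehat}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Common quotients of cubulable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the class of groups acting properly and cocompactly on $\CAT$ cube complexes is closed under cubical small cancellation quotients with cyclic relators. The groups need not be hyperbolic, special or torsion-free. The proof splices hyperplanes along the axes of the relators, so that each relator becomes a rotation of a new cube complex.

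As an application, we prove Genevois's conjecture that any two acylindrically hyperbolic, cocompactly cubulable groups have a common quotient of the same kind. The quotient can be made to contain any given cocompactly cubulable group. In particular, every such group embeds in a $2$--generated one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

Negatively curved groups have a great many negatively curved quotients. Olshanskii showed that any two non-elementary hyperbolic groups surject onto a common non-elementary hyperbolic group \cite{Ols}, and Hull proved the analogous statement for finitely generated acylindrically hyperbolic groups \cite{Hull}. These theorems are a standard source of examples, since they allow one to combine in a single group any finite list of properties that pass to quotients.

In this paper, a group is \emph{cubulable} if it acts \emph{geometrically}, that is, properly and cocompactly, on a $\CAT$ cube complex. General small cancellation quotients do not respect this property: by Hull's theorem, every finitely generated acylindrically hyperbolic group has infinite Kazhdan quotients. Genevois conjectured that common quotients can nevertheless be found among acylindrically hyperbolic cubulable groups \cite[Conjecture~4.7]{Gen}. We prove this.

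\begin{thmintro}[Common quotients]\label{common}
Let $G_1,\dots,G_m$ be acylindrically hyperbolic cubulable groups, and let $H$ be any cubulable group. There exists an acylindrically hyperbolic cubulable group $Q$ that is a quotient of every $G_i$ and contains a copy of $H$. If $H$ and the $G_i$ are torsion-free, then $Q$ can be taken torsion-free.
\end{thmintro}

A group has property $({\rm FW}_n)$ if it fixes a point whenever it acts on a $\CAT$ cube complex of dimension at most $n$. The next result contains the consequences of the conjecture anticipated in \cite{Gen}.

\begin{corintro}\label{consequences}
Let $G$ and $H$ be cubulable groups, with $G$ acylindrically hyperbolic, and let $n\geq 1$. Then $H$ embeds in an acylindrically hyperbolic cubulable quotient of $G$ that is $2$--generated, has no nontrivial finite quotients, and has property $({\rm FW}_n)$.
\end{corintro}

\subsection*{Cubical small cancellation}
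Theorem~\ref{common} is deduced from a general criterion for a quotient to be cubulable. Let $G$ act geometrically on a $\CAT$ cube complex $X$. Let $g_1,\dots,g_s\in G$ be elements such that $g_i$ translates a bi-infinite combinatorial geodesic $\g_i$ by a distance $|g_i|>0$. We refer to the translates $h\g_i$ as \emph{lines}. They are indexed by the pairs $(i,h\langle g_i\rangle)$, and lines with different indices are regarded as distinct.

\begin{defn}[Thin]\label{thin}
Let $q\geq1$ be an integer. The system of lines is \emph{$q$--thin} if:
\begin{enumerate}
\item every hyperplane is transverse to at most $q$ of the hyperplanes that cross a given line;
\item at most $q$ hyperplanes cross both of two given distinct lines.
\end{enumerate}
\end{defn}

These two conditions bound the wall-pieces and the cone-pieces of Wise's cubical small cancellation theory \cite{Wise-book}.

\begin{thmintro}[Cubulating quotients]\label{criterion}
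Suppose that the system of lines is $q$--thin. Let $r\leq s$, and let $k_1,\dots,k_r$ be integers with $k_i|g_i|\geq 240q$. Then
\[Q=G/\langle\!\langle g_1^{k_1},\dots,g_r^{k_r}\rangle\!\rangle\]
is cubulable. Moreover:
\begin{enumerate}
\item a subgroup $H\leq G$ injects into $Q$ if it has an orbit of vertices that is crossed by at most $q$ of the hyperplanes crossing any given line;
\item if $G$ is torsion-free and all $k_i$ equal $1$, then $Q$ is torsion-free;
\item if $r<s$, then $Q$ is acylindrically hyperbolic or virtually cyclic.
\end{enumerate}
\end{thmintro}

When $X$ is a tree, this is a version of Wise's cubulation of small cancellation groups \cite{Wise-GAFA}, with a worse constant. For a general $X$, Wise's theory provides walls in the quotient and criteria for the resulting action to be proper \cite{Wise-book}. Futer and Wise turned this into a metric criterion for cyclic relators and used it to cubulate random quotients of hyperbolic groups \cite{FW}; Arenas's cubical Rips construction belongs to the same circle of ideas \cite{Arenas}. Arzhantseva and Hagen studied acylindrical hyperbolicity of cubical small cancellation quotients \cite{AH}.

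The main difficulty is cocompactness. To our knowledge, for quotients of this kind it has so far been derived from hyperbolicity or relative hyperbolicity, by way of \cite{Sag97,HW}. Martin--Steenbock \cite{MS} and Jankiewicz--Wise \cite{JW} do cubulate small cancellation quotients of free products of arbitrary cubulable groups. However, their relators have many syllables and the factors embed in the quotient, whereas we need the factors to surject onto it.

\subsection*{Splicing hyperplanes}
We do not build walls in $Q$. Instead, we first change the cubulation of $G$.

Along each relator axis, we pair up the hyperplanes so that partners are a fixed distance $\ell$ apart. This distance is long compared with $q$, but short compared with the relator. Splicing partners together produces new walls, each a tree of old hyperplanes. A new wall crosses a relator axis twice or not at all, so the relator is elliptic on the dual cube complex $\wh X$. It fixes a vertex, which we call an \emph{apex}, and rotates its link.

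All of this takes place in $X$, where the Helly property is available. This is how we show that $G$ acts cocompactly on $\wh X$, with finite stabilisers away from the apices. Killing the relators then only alters the links of the apices. These remain flag, so the quotient of $\wh X$ is again $\CAT$.

\begin{rmk*}
Joining hyperplanes across relators goes back to Wise \cite{Wise-GAFA,Wise-book}. Recubulating a group with new tree-like walls is done by Wise for free groups \cite{Wise-antenna}, and by Fioravanti--Hagen for hyperbolic groups, where the walls are assembled from old hyperplanes at widely spaced junctions \cite{FH}. Treating relators as rotations is the point of view of rotating families \cite{DGO}, and Groves--Manning use link conditions to show that certain quotients of cube complexes are $\CAT$ \cite{GM}. Lemma~\ref{behrstock} is a form of the Behrstock inequality, as in \cite{BBF}.
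\end{rmk*}

\subsection*{Further questions.}
The dimension of our cube complexes grows with $\ell$. Some growth is unavoidable, in view of Corollary~\ref{consequences}.

\begin{quest}
Can the dimension of the cube complex in Theorem~\ref{common} be bounded in terms of the dimensions of given cubulations of $H$ and the $G_i$?
\end{quest}

\begin{quest}
What is the smallest constant that can replace $240$ in Theorem~\ref{criterion}?
\end{quest}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects background and introduces \emph{shadows}, our way of measuring projections to a line. The complex $\wh X$ is constructed in Section~\ref{sec:splice}, and Theorem~\ref{criterion} is proved in Section~\ref{sec:quotient}. In Section~\ref{sec:common}, we find suitable relators and prove Theorem~\ref{common} and Corollary~\ref{consequences}.

\section{Preliminaries.}\label{sec:prelim}

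Throughout this section, $X$ is a finite-dimensional $\CAT$ cube complex.

\subsection{Cube complexes and walls.}
We treat subcomplexes and halfspaces as sets of vertices, and we write $d$ for the combinatorial metric. A set of vertices is \emph{connected} if it spans a connected subgraph. A hyperplane \emph{crosses} a set $S$ if it separates two points of $S$, and $\W(S)$ is the set of hyperplanes crossing $S$. The \emph{carrier} $N(\mf u)$ of a hyperplane $\mf u$ is the set of endpoints of the edges dual to $\mf u$. Halfspaces and carriers are convex, hence connected.

We use the following standard facts freely; see \cite{Roller,Wise-book}.
\begin{itemize}
\item A connected set that is disjoint from $N(\mf u)$ lies on one side of $\mf u$.
\item (Helly property.) A family of pairwise intersecting convex sets has a common vertex, provided that all but finitely many of its members contain some fixed vertex.
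\item Two hyperplanes crossing a convex subcomplex are transverse if and only if they are transverse inside it.
\item A local isometry between $\CAT$ cube complexes is an embedding with convex image.
\end{itemize}

Consider a set with a family of \emph{walls}, that is, partitions into two nonempty \emph{sides}, such that finitely many walls separate any two points. It has a dual $\CAT$ cube complex \cite{Sag95,CN,Nica}. Each point $x$ determines a vertex $\wh x$, which chooses for every wall the side containing $x$. A general vertex is a choice of one side of each wall, such that the chosen sides pairwise intersect and the choice differs from some $\wh x$ on finitely many walls. Edges correspond to reversing the choice on one wall. Hyperplanes correspond to walls, and two hyperplanes are transverse exactly when the walls \emph{cross}, meaning that all four intersections of sides are nonempty.

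\subsection{Contracting isometries.}
Two disjoint hyperplanes are \emph{strongly separated} if no hyperplane is transverse to both. We need the following known results.

\begin{prop}\label{known}
Let a group $G$ act geometrically on $X$.
\begin{enumerate}
\item If $G$ is acylindrically hyperbolic, then it has a Morse element and is not virtually cyclic \cite{Sisto16,Osin}.
\item Suppose that the action is essential and has no fixed point in the visual boundary, and that $X$ is unbounded and irreducible. Then there are halfspaces $\mf k\subsetneq\mf h$ bounded by strongly separated hyperplanes, and $a\in G$ with $a\mf h\subsetneq\mf k$ \cite[Proposition~5.1 and Double Skewering Lemma]{CS}.
\item Conversely, if such $\mf k,\mf h,a$ exist, then $a$ is a contracting isometry \cite[Lemma~6.2]{CS}. Hence $G$ is acylindrically hyperbolic or virtually cyclic \cite{Sisto18,Osin}.
\end{enumerate}
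\end{prop}

\subsection{Shadows.}
Let $\g\colon\Z\to X$ be a combinatorial geodesic. The hyperplane dual to the edge from $\g(j)$ to $\g(j+1)$ is said to have \emph{position} $j+\frac12$ on $\g$. It has a \emph{forward} side, containing $\g(j+1)$, and a \emph{backward} side.

\begin{defn}[Shadow]
The \emph{shadow} $\sh_\g(S)$ of a nonempty set $S\cu X$ is the smallest closed interval $[\alpha,\beta]\cu\R$, with endpoints in $\Z\cup\{\pm\infty\}$, such that $S$ lies on the forward side of all hyperplanes of position less than $\alpha$, and on the backward side of all those of position greater than $\beta$. Its length is denoted $|\sh_\g(S)|$.
\end{defn}

Shadows are nonempty, and $\sh_\g(\g(j))=\{j\}$. The following are immediate from the definition.
\begin{itemize}
\item The shadow of a union is the smallest interval containing the shadows of its parts. In particular, sets that meet have shadows that meet.
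\item A set and its convex hull have the same shadow.
\item If a hyperplane of $\g$ crosses $S$, its position lies in $\sh_\g(S)$.
\item Sets with disjoint shadows are separated by a hyperplane of $\g$.
\end{itemize}

\begin{lem}\label{counting}
Suppose that every hyperplane is transverse to at most $q$ elements of $\W(\g)$. Then $|\sh_\g(S)|\leq\#(\W(S)\cap\W(\g))+2q$ for every nonempty $S\cu X$.
\end{lem}
\begin{proof}
We can assume that $S$ is finite and that $\sh_\g(S)=[\alpha,\beta]$ with $\alpha<\beta$. Let $\mf u$ and $\mf u'$ have positions $\alpha+\frac12$ and $\beta-\frac12$. Some $x\in S$ is on the backward side of $\mf u$, and some $y\in S$ is on the forward side of $\mf u'$. Every hyperplane with position in $[\alpha,\beta]$ that is transverse to neither $\mf u$ nor $\mf u'$ separates $x$ from $y$.
\end{proof}

\section{Splicing hyperplanes.}\label{sec:splice}

In this section and the next, we work under the hypotheses of Theorem~\ref{criterion}. Passing to the cubical subdivision doubles both $q$ and the $|g_i|$, so we can assume that all $|g_i|$ are even. Set
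\[p=4q,\qquad \ell=12p+1,\]
so that $k_i|g_i|\geq 60p$ for $i\leq r$. By Lemma~\ref{counting}, for all distinct lines $\g,\g'$ and all hyperplanes $\mf u$, we have
\begin{equation}\label{pieces}
|\sh_\g(N(\mf u))|\leq p,\qquad |\sh_\g(\g')|\leq p.
\end{equation}
In particular, the shadow of a vertex has length at most $p$.

\begin{lem}\label{behrstock}
Let $\g,\g'$ be distinct lines. If $\sh_{\g'}(S)$ and $\sh_{\g'}(\g)$ are disjoint, then $|\sh_\g(S\cup\g')|\leq 2p$.
\end{lem}
\begin{proof}
Some hyperplane $\mf w$ of $\g'$ separates $S$ from $\g$. Let $\mf u$ be a hyperplane of $\g$ with position outside $\sh_\g(N(\mf w))$. The side of $\mf u$ that misses $N(\mf w)$ meets $\g$, so it lies on the same side of $\mf w$ as $\g$, and misses $S$. Hence $\sh_\g(S)\cu\sh_\g(N(\mf w))$. Since $N(\mf w)$ meets $\g'$, we conclude by \eqref{pieces}.
\end{proof}

\subsection{Chords and walls.}
The translates of $\g_1,\dots,\g_r$ are called \emph{relator lines}. We transport the parametrisation of $\g_i$ to its translates; this is well defined up to even shifts.

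\begin{defn}[Chord]
A \emph{chord} on a relator line $\g$ is a segment $\g([j,j+\ell+1])$ with $j$ even. Its \emph{ends} are the hyperplanes dual to its first and last edges.
\end{defn}

The positions of the two ends differ by $\ell$. Since $\ell$ is odd, each hyperplane crossing $\g$ is an end of exactly one chord on $\g$.

Consider the graph with a vertex for each hyperplane of $X$ and an edge for each chord, joining its ends. A \emph{wall} is a connected component $W$ of this graph. Its \emph{support} $C(W)\cu X$ is the union of its chords and of the carriers of its hyperplanes; it is connected.

\begin{lem}\label{chain}
Let $\mf v_0,c_1,\mf v_1,\dots,c_n,\mf v_n$ be a path without backtracking in a wall, with $n\geq1$ and with $c_1$ on the line $\g$. Then the shadow on $\g$ of
\[N(\mf v_1)\cup c_2\cup N(\mf v_2)\cup\dots\cup c_n\cup N(\mf v_n)\]
lies within distance $2p$ of the position of $\mf v_1$.
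\end{lem}
\begin{proof}
For $N(\mf v_1)$, this follows from \eqref{pieces}, which settles the case $n=1$. Suppose that $n\geq2$, and let $c_2$ lie on $\g'$. We have $\g'\neq\g$, since $c_1\neq c_2$ share an end. Set $S=N(\mf v_2)\cup c_3\cup\dots\cup N(\mf v_n)$.

By induction, $\sh_{\g'}(S)$ lies within $2p$ of the position of $\mf v_2$ on $\g'$. The interval $\sh_{\g'}(\g)$ has length at most $p$ and contains the position of $\mf v_1$ on $\g'$. As $\ell>3p$, these two shadows are disjoint. By Lemma~\ref{behrstock}, $\sh_\g(S\cup\g')$ has length at most $2p$. It contains the position of $\mf v_1$ on $\g$, because $\mf v_1$ crosses $\g'$.
\end{proof}

In particular $\mf v_n\neq\mf v_0$, so every wall is a tree. Removing a chord $c$ from a wall leaves two subtrees, whose supports we call the \emph{branches} of $c$. Lemma~\ref{chain} says that, on the line containing $c$, each branch has its shadow within $2p$ of the corresponding end of $c$.

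\begin{lem}\label{wall shadows}
Let $W$ be a wall and $\g$ a line.
\begin{enumerate}
\item $W$ has at most one chord on $\g$. If it has one, with ends at positions $t$ and $t+\ell$, then $\sh_\g(C(W))\cu[t-2p,t+\ell+2p]$.
\item If $W$ has no chord on $\g$, then $|\sh_\g(C(W))|\leq 5p$.
\end{enumerate}
\end{lem}
\begin{proof}
Part~(1) follows from Lemma~\ref{chain}: the shadow of a branch is too short for the branch to contain a chord on $\g$.

For part~(2), let $c$ be a chord of $W$, lying on $\g'\neq\g$. The interval $\sh_{\g'}(\g)$ has length at most $p<\ell-4p$, so it misses the shadow of at least one branch $B$ of $c$. Orient $c$ towards such a branch. By Lemma~\ref{behrstock}, we have $|\sh_\g(B\cup c)|\leq 2p$.

Any two points of $C(W)$ lie in the support of a path $\mf v_0,c_1,\dots,c_n,\mf v_n$ without backtracking. Let $i$ be least such that $c_i$ is oriented towards $\mf v_i$, with $i=n+1$ if there is no such index. The support of the path consists of the part up to and including $c_{i-1}$, the carrier $N(\mf v_{i-1})$, and the part from $c_i$ onwards; the first or last part may be absent. These have shadows of length at most $2p$, $p$ and $2p$, and consecutive parts meet.
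\end{proof}

\subsection{Sides.}
Two vertices of $X$ are on the same \emph{side} of a wall $W$ if they are separated by an even number of hyperplanes of $W$. This partitions the vertices into two nonempty sets. A connected set that misses the carriers of the hyperplanes of $W$ lies in one side. The endpoints of an edge are separated by exactly one wall, so distinct walls give distinct partitions and finitely many walls separate any two vertices. Let $\wh X$ be the dual $\CAT$ cube complex, with its natural $G$--action.

Let $\g$ be a relator line. By Lemma~\ref{wall shadows}, either zero or two hyperplanes of $W$ cross $\g$. Thus one side of $W$ contains all but finitely many vertices of $\g$. We call it the \emph{$\g$--outer} side, and the other one the \emph{$\g$--inner} side.

\begin{lem}\label{inner}
Let $\g$ be a relator line.
\begin{enumerate}
\item The $\g$--inner side of any wall $W$ has its shadow on $\g$ contained in $\sh_\g(C(W))$.
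\item Every set $S$ with $|\sh_\g(S)|\leq5p$ lies in the $\g$--inner side of some wall that has a chord on $\g$.
\end{enumerate}
\end{lem}
\begin{proof}
If a hyperplane of $\g$ has position outside $\sh_\g(C(W))$, one of its sides misses $C(W)$ and contains a ray of $\g$. That side is contained in the $\g$--outer side of $W$. This proves part~(1).

For part~(2), let $\sh_\g(S)=[\alpha,\beta]$. Choose $j\in\{\alpha-2p-2,\alpha-2p-1\}$ even, and let $W$ contain the chord starting at $\g(j)$. Its ends have positions $t=j+\frac12$ and $t+\ell$, where $t+2p<\alpha$ and $\beta<t+\ell-2p$. The vertices whose shadow is contained in $[\alpha,\beta]$ form a convex set, which contains $S$ and $\g(\alpha)$. By Lemma~\ref{chain}, this set misses the carriers of all hyperplanes of $W$. So it lies in the same side as $\g(\alpha)$, which is the inner one.
\end{proof}

The sides of a wall are not convex, but they are nearly so. Given a side $H$ of $W$, let $H^\sharp$ be the convex hull of $H\cup C(W)$ in $X$. Set $\rho=(\ell+1)\dim X$.

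\begin{lem}\label{hull}
If $x\in H^\sharp-H$, then $d(x,N(\mf v))\leq\rho$ for some hyperplane $\mf v$ of $W$.
\end{lem}
\begin{proof}
For each chord $c$ of $W$, let $\mf m(c)$ be a hyperplane of $c$ whose position is at least $6p$ from those of both ends. It separates the two branches of $c$. In particular, distinct chords give distinct hyperplanes $\mf m(c)$.

Choose $\mf v\in W$ minimising the number of chords $c$ for which $\mf m(c)$ separates $x$ from $N(\mf v)$. Moving from $\mf v$ across a chord $c$ only affects the contribution of $c$ to this count. So, for each chord $c$ with end $\mf v$, the vertex $x$ is on the same side of $\mf m(c)$ as $N(\mf v)$.

Suppose that $d(x,N(\mf v))>\rho$. By Dilworth's lemma, there are $\ell+2$ nested halfspaces containing $x$ and missing $N(\mf v)$. Let $\mf k$ be the smallest, with bounding hyperplane $\mf w$. Then $\mf k$ misses all chords with end $\mf v$, since these lie within distance $\ell$ of $N(\mf v)$.

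\smallskip
{\bf Claim:} \emph{$\mf k$ is disjoint from $C(W)$.}

\smallskip
Otherwise, there is a chord $c$ with ends $\mf v,\mf v'$ such that $\mf k$ meets the branch $B$ of $c$ on the side of $\mf v'$. As $B\cup c$ is connected and $\mf k$ misses $c$, the carrier $N(\mf w)$ meets $B$. Hence, on the line containing $c$, the shadow of $N(\mf w)$ lies within $3p$ of the position of $\mf v'$. The side of $\mf m(c)$ containing $N(\mf v)$ and $x$ therefore misses $N(\mf w)$. This is absurd, because $\mf w$ separates $x$ from $N(\mf v)$.

\smallskip
By the claim, $\mf k$ lies in one side of $W$. Since $x\notin H$, it misses $H$. Thus $H^\sharp$ is contained in the complement of $\mf k$, contradicting $x\in H^\sharp$.
\end{proof}

Next, we show that cancellation of hyperplanes within a wall only occurs along relator lines.

\begin{lem}\label{separation}
Let $x,y$ be vertices such that $|\sh_\g(\{x,y\})|\leq K$ for every relator line $\g$. Then at least $d(x,y)/(K+1)$ walls separate $x$ from $y$.
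\end{lem}
\begin{proof}
Write $I_\g=\sh_\g(\{x,y\})$, and call a relator line \emph{long} if $|I_\g|\geq\ell-2p$. Call a hyperplane \emph{lonely} if it separates $x$ from $y$ and no other hyperplane of its wall does. Lonely hyperplanes lie in distinct walls, each of which separates $x$ from $y$.

Suppose that $\mf u$ separates $x$ from $y$ and is not lonely. Join $\mf u$ within its wall to another hyperplane $\mf u'$ separating $x$ from $y$. Let the first chord of this path lie on $\g$, with ends $\mf u$ and $\mf v$. The carrier $N(\mf u')$ meets the convex hull of $\{x,y\}$, so Lemma~\ref{chain} gives:
\begin{equation}\label{partner}
\text{$I_\g$ contains the position of $\mf u$ and comes within $2p$ of that of $\mf v$.}
\end{equation}
In particular, $\g$ is long. Each long line accounts for at most $K$ such hyperplanes $\mf u$. It thus suffices to assign distinct lonely hyperplanes to distinct long lines.

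Let $\g$ be long, with $I_\g=[\alpha,\beta]$. Up to swapping $x$ and $y$, their shadows lie in $[\alpha,\alpha+p]$ and $[\beta-p,\beta]$, respectively. Choose $j\in\{\beta-2p-2,\beta-2p-1\}$ even, and let $\mf u$ be the hyperplane at position $t=j+\frac12$. Then $\alpha+2p<t<\beta-2p$, so $\mf u$ separates $x$ from $y$.

Let $\g'\neq\g$ be a line crossed by $\mf u$. Then $\sh_\g(\g')\cu[t-p,t+p]$ misses the shadows of $x$ and $y$. By Lemma~\ref{behrstock}, the sets $\{x\}\cup\g$ and $\{y\}\cup\g$ have shadows of length at most $2p$ on $\g'$. Hence $|I_{\g'}|\leq4p$, and $\g'$ is not long. So $\g$ is the only long line crossed by $\mf u$. The chord on $\g$ with end $\mf u$ has its other end at position $t+\ell>\beta+2p$. By \eqref{partner}, $\mf u$ is lonely.
\end{proof}

\subsection{The dual cube complex.}

\begin{defn}[Apex]
The \emph{apex} $a_\g$ of a relator line $\g$ is the vertex of $\wh X$ that chooses the $\g$--outer side of every wall.
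\end{defn}

This is indeed a vertex. Any two outer sides intersect, and only finitely many chords on $\g$ pass through a given vertex of $\g$.

\begin{prop}\label{dual}
The action of $G$ on $\wh X$ has the following properties.
\begin{enumerate}
\item There are finitely many orbits of cubes.
\item Every vertex that is not an apex has finite stabiliser.
\item Distinct relator lines have distinct apices. In particular, the stabiliser of $a_{\g_i}$ is $\langle g_i\rangle$.
\item No nontrivial element of $\langle g_i\rangle$ preserves a simplex of the link of $a_{\g_i}$. Every nontrivial element of $\langle g_i^{k_i}\rangle$ moves each vertex of this link a distance at least $4$ in its $1$--skeleton.
\end{enumerate}
\end{prop}
\begin{proof}
Say that a wall is \emph{near} $x\in X$ if one of its hyperplanes has carrier within distance $\rho$ of $x$. Since $G$ acts geometrically, the number of walls near a vertex is bounded by a constant $M$.

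Given a cube $\kappa$ of $\wh X$, let $\Omega(\kappa)\cu X$ be the intersection of the sets $H^\sharp$, as $H$ ranges over the sides chosen by at least one vertex of $\kappa$. These convex sets pairwise intersect: sides of distinct walls are chosen by a common vertex of $\kappa$, and opposite sides of $W$ give sets containing $C(W)$. All but finitely many of them contain a given vertex. So $\Omega(\kappa)\neq\emptyset$, by the Helly property.

If $x\in\Omega(\kappa)$, Lemma~\ref{hull} shows that every vertex of $\kappa$ differs from $\wh x$ only on walls near $x$. Each $x$ thus lies in $\Omega(\kappa)$ for finitely many cubes $\kappa$. This proves part~(1).

Let $\s$ be a vertex that is not an apex, and let $x,y\in\Omega(\s)$. For each relator line $\g$, the vertex $\s$ chooses the $\g$--inner side $H$ of some wall $W$. By Lemmas~\ref{inner} and~\ref{wall shadows},
\[|\sh_\g(\{x,y\})|\leq|\sh_\g(H^\sharp)|=|\sh_\g(C(W))|\leq\ell+4p.\]
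Every wall separating $x$ from $y$ is near one of them, by Lemma~\ref{hull}. Lemma~\ref{separation} now gives $d(x,y)\leq 2M(\ell+4p+1)$. So $\Omega(\s)$ is a nonempty finite set preserved by the stabiliser of $\s$, which proves part~(2).

If $\g'\neq\g$ are relator lines, then $\g'$ lies in the $\g$--inner side of some wall, by \eqref{pieces} and Lemma~\ref{inner}(2). The two apices differ on this wall, which proves part~(3).

Finally, let $\g=\g_i$, and let $W$ be dual to an edge at $a_\g$. The inner side of $W$ must meet the outer side of every other wall. If $W$ had no chord on $\g$, its inner side would have shadow of length at most $5p$, and would lie in the inner side of another wall by Lemma~\ref{inner}. So $W$ has a unique chord on $\g$, and we label $W$ by the even integer at which this chord starts. The element $g_i$ shifts labels by $|g_i|$, so its nontrivial powers preserve no simplex.

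If two vertices of the link are adjacent, the corresponding inner sides intersect. Their labels then differ by at most $\ell+4p=16p+1$. Part~(4) follows, since $k_i|g_i|\geq60p>3(16p+1)$.
\end{proof}

\section{Passing to the quotient.}\label{sec:quotient}

Let $N=\langle\!\langle g_1^{k_1},\dots,g_r^{k_r}\rangle\!\rangle$ and $Z=N\backslash\wh X$, with quotient map $\pi\colon\wh X\to Z$. We use the following theorem \cite[Theorem~III.$\mathcal C$.4.17]{BH}. Consider a complex of groups over a connected Euclidean polyhedral complex with finitely many shapes. If all its local developments are non-positively curved, then its local groups inject into its fundamental group, and the associated development is $\CAT$.

\begin{prop}\label{quotient}
The group $N$ acts freely on the complement of the apices. The quotient $Z$ is a $\CAT$ cube complex on which $Q$ acts geometrically.
\end{prop}
\begin{proof}
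Consider the complex of groups associated with the action of $G$ on the barycentric subdivision of $\wh X$. It is finite, by Proposition~\ref{dual}(1), and its fundamental group is $G$. For each $i\leq r$, it has one vertex corresponding to $a_{\g_i}$, with local group $\langle g_i\rangle$. By Proposition~\ref{dual}(4), the simplices properly containing this vertex have trivial local group. We can therefore replace $\langle g_i\rangle$ with $\langle g_i\rangle/\langle g_i^{k_i}\rangle$ and obtain a new complex of groups. Its fundamental group is $Q$.

The local developments are unchanged, except at these $r$ vertices. There, the link of $a_{\g_i}$ is replaced by its quotient by $\langle g_i^{k_i}\rangle$. By Proposition~\ref{dual}(4), edge paths of length at most $3$ that close up in the quotient already close up in the link. So the quotient is a flag simplicial complex, and Gromov's link condition holds.

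By the theorem quoted above, the local groups inject into $Q$, and the development is $\CAT$. The first fact shows that $N$ acts freely away from the apices, so $Z$ inherits a cubical structure. The development is built from the cosets in $Q$ of the images of the local groups, so it is $N\backslash\wh X=Z$. All the new local groups are finite, and so the $Q$--action is geometric.
\end{proof}

In particular, $\pi$ induces an isomorphism on the link of each vertex that is not an apex.

\begin{lem}\label{embedding}
Suppose that $S\cu X$ satisfies $|\sh_\g(S)|\leq5p$ for all relator lines $\g$. Let $D$ be the convex hull of $\{\wh x\mid x\in S\}$ in $\wh X$. Then $D$ contains no apex, and $\pi$ embeds $D$ as a convex subcomplex of $Z$.
\end{lem}
\begin{proof}
By Lemma~\ref{inner}(2), each apex is separated from $D$ by a hyperplane of $\wh X$. Hence $\pi|_D$ is a local isometry.
\end{proof}

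\begin{lem}\label{crossing}
If two walls $W,W'$ cross, then $C(W)\cap C(W')\neq\emptyset$.
\end{lem}
\begin{proof}
Suppose not. Then $C(W')$ lies in a side $H$ of $W$, and $C(W)$ lies in a side $H'$ of $W'$. Given any vertex $x$, take a shortest path from $x$ to $C(W)\cup C(W')$. No edge of this path is dual to a hyperplane of $W$ or $W'$, and the path ends in $H\cup H'$. So $x\in H\cup H'$, and the walls do not cross.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Proposition~\ref{quotient} shows that $Q$ is cubulable.

For part~(1), the given orbit $Hx$ has shadows of length at most $3q$, by Lemma~\ref{counting}. By Lemma~\ref{embedding}, an element of $H\cap N$ fixes $\wh x$, which is not an apex. So it is trivial.

For part~(2), a finite subgroup of $Q$ fixes a point of $Z$, and so lies in the image of a point-stabiliser of $\wh X$. Such a stabiliser is either finite, hence trivial, or conjugate to some $\langle g_i\rangle\leq N$.

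It remains to prove part~(3). The line $\delta=\g_s$ is not a relator line. Let $W_j$ be the wall containing the hyperplane at position $j+\frac12$ on $\delta$. No other hyperplane of $W_j$ crosses $\delta$: by Lemma~\ref{chain}, $\delta$ would otherwise have a shadow of length at least $\ell-2p$ on some relator line. So $W_j$ has a side $H_j$ that meets $\delta$ exactly in $\delta([j+1,\infty))$.

By Lemma~\ref{wall shadows}(2), the support of every wall has shadow of length at most $5p$ on $\delta$. Set $m=16p$. Lemma~\ref{crossing} shows that $H_j\subsetneq H_i$ whenever $j\geq i+m$, and that no wall crosses both $W_0$ and $W_m$.

Let $D$ be the convex hull of $\delta$ in $\wh X$. By Lemma~\ref{embedding}, it embeds in $Z$ as a convex subcomplex. Each $H_j$ thus determines a halfspace $\mf h_j$ of $Z$, bounded by a hyperplane $\mf z_j$. For large $n$, we have $g_s^n\mf h_0=\mf h_{n|g_s|}\subsetneq\mf h_m\subsetneq\mf h_0$. By Proposition~\ref{known}(3), it suffices to prove the following.

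\smallskip
{\bf Claim:} \emph{$\mf z_0$ and $\mf z_m$ are strongly separated.}

\smallskip
Suppose that $\mf z$ is transverse to both, and choose it with $N(\mf z)$ as close as possible to $\pi(D)$. A hyperplane separating $N(\mf z)$ from $\pi(D)$ would also be transverse to both, and would be closer. So $\pi(D)$ meets $N(\mf z)\cap\mf k$ for some side $\mf k$ of $\mf z$. By the Helly property, both $\mf z_0$ and $\mf z_m$ cross the convex set $\pi(D)\cap N(\mf z)\cap\mf k$. Take a path in this set that crosses both. It runs along a strip of squares dual to $\mf z$. The path lifts to $D$, and so does the adjacent strip to $\wh X$, because $D$ contains no apex. We obtain a wall crossing both $W_0$ and $W_m$, a contradiction.
\end{proof}

\section{Common quotients.}\label{sec:common}

\subsection{Preparing the groups.}

\begin{lem}\label{prepare}
Every acylindrically hyperbolic cubulable group has a quotient $G$, by a finite normal subgroup, with the following properties.
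\begin{enumerate}
\item $G$ is not virtually cyclic and has no nontrivial finite normal subgroups.
\item $G$ acts geometrically on a $\CAT$ cube complex $X$. Some $a\in G$ has a combinatorial axis $\alpha$ that crosses a hyperplane $\mf m$ strongly separated from $a\mf m$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G_0$ be the given group, acting geometrically on $X_0$. Its finite subgroups have bounded order, so it has a maximal finite normal subgroup $K$. Set $G=G_0/K$. Part~(1) is clear, and $G$ has a Morse element by Proposition~\ref{known}(1).

After subdividing $X_0$, the set $F$ of vertices fixed by $K$ is nonempty. It is a median subalgebra with finite intervals, so it is the vertex set of a $\CAT$ cube complex $X$; two points of $F$ are adjacent if no other point of $F$ lies between them \cite{Roller,Chepoi}. Being $G_0$--invariant, $F$ is $R$--dense in $X_0$ for some $R$. Let $x,y\in F$ have $d(x,y)>2R+2$. Pick $z$ on a geodesic between them, at distance greater than $R$ from both, and pick $z'\in F$ with $d(z,z')\leq R$. The median of $x,y,z'$ is within $R$ of $z$, so $x$ and $y$ are not adjacent. It follows that $X$ is locally finite and that $G$ acts geometrically on it.

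Passing to the essential core \cite[Proposition~3.5]{CS}, we can assume that the action is essential. A product of unbounded spaces has no Morse geodesic lines, so $X$ is irreducible. A Morse element is a rank-one isometry, and so fixes exactly two points at infinity. The stabiliser in $G$ of either point is virtually cyclic, so $G$ fixes no point at infinity.

Proposition~\ref{known}(2) now gives $a\in G$ and a halfspace $\mf h$ with $a\mf h\subsetneq\mf h$, whose bounding hyperplanes are strongly separated. This persists after subdividing once more. Then $a$ has a combinatorial axis \cite{Haglund}, which must cross the hyperplane bounding $\mf h$.
\end{proof}

Fix $G,X,a,\alpha,\mf m$ as in Lemma~\ref{prepare}. Two translates of $\alpha$ are \emph{equivalent} if they are at finite Hausdorff distance. Let $E\leq G$ be the stabiliser of the equivalence class of $\alpha$.

\begin{lem}\label{axes}
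The subgroup $\langle a\rangle$ has finite index in $E$. There is a constant $c$ such that:
\begin{enumerate}
\item every hyperplane is transverse to at most $c$ elements of $\W(\alpha)$;
\item if $g\notin E$, then $\#(\W(\alpha)\cap\W(g\alpha))\leq c$.
\end{enumerate}
\end{lem}
\begin{proof}
Call the hyperplanes $\mf m_n=a^n\mf m$ \emph{markers}. They are linearly ordered by separation, and every hyperplane is transverse to at most one of them. Hence any two hyperplanes of $\alpha$ whose positions differ by more than $5|a|$ are separated by two markers. This proves part~(1).

Let a geodesic $\beta$ cross $\mf m_{n-1},\mf m_n,\mf m_{n+1}$, and let $z\in\beta$ and $z_0\in\alpha$ lie in $N(\mf m_n)$. A hyperplane separating $z$ from $z_0$ is equal or transverse to $\mf m_n$, so it crosses neither $N(\mf m_{n-1})$ nor $N(\mf m_{n+1})$. Both $z$ and $z_0$ lie on geodesics between these carriers, so the hyperplane must separate the carriers. Thus $d(z,z_0)\leq2|a|$.

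Fix $x\in\alpha$. If $g\in E$, then $g\alpha$ crosses all markers. So $Ex$ lies in a bounded neighbourhood of $\alpha$, and $\langle a\rangle$ has finite index in $E$ by properness.

If $g\alpha$ shares many hyperplanes with $\alpha$, it crosses many consecutive markers. For many $n$, there is then $k_n$ such that $a^{-n}ga^{k_n}$ moves $x$ a uniformly bounded distance. By properness, two of these elements coincide once their number exceeds a constant. So $g$ conjugates a nontrivial power of $a$ into $\langle a\rangle$, and $g\in E$.
\end{proof}

In particular, equivalent translates of $\alpha$ are at uniformly bounded Hausdorff distance. Let $E^+\leq E$ be the subgroup that does not exchange the two ends of $\alpha$. Replacing $a$ with a power, we can assume that $a$ is central in $E^+$.

\subsection{Long words.}

\begin{prop}\label{words}
Fix a vertex $o\in X$ and integers $n,C\geq1$. For every sufficiently large integer $q$, there are $w_1,\dots,w_n\in G$ and geodesics $\beta_i$ from $o$ to $w_io$, of length at least $Cq$, such that:
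\begin{enumerate}
\item every hyperplane is transverse to at most $q$ elements of $\W(\beta_i)$;
\item $\#(\W(\beta_i)\cap\W(g\beta_j))\leq q$ for all $g\in G$, unless $i=j$ and $g=1$.
\end{enumerate}
\end{prop}
\begin{proof}
For $g\notin E$, the group $E\cap gEg^{-1}$ is finite. So the intersection of all conjugates of $E$ is a finite normal subgroup, and hence trivial. We can therefore choose $m\geq2$ pairwise inequivalent translates $\alpha_t=b_t\alpha$, indexed by $t\in\Z/m$, such that the groups $E_t=b_tEb_t^{-1}$ have trivial intersection. Set $a_t=b_tab_t^{-1}$ and $E_t^+=b_tE^+b_t^{-1}$.

Let $T=40mC+1$. Fix pairwise distinct integers $n_{i,t}\in[nT,2nT]$, for $1\leq i\leq n$ and $1\leq t\leq T$. Given a large $q$, choose an integer $e$ such that $\Lambda=enT|a|$ satisfies $20m\Lambda\leq q\leq40m\Lambda$. Set
\[w_i=a_1^{en_{i,1}}a_2^{en_{i,2}}\cdots a_T^{en_{i,T}},\]
and let $\beta_i$ be any geodesic from $o$ to $w_io$. Below, $O(1)$ denotes a bound independent of $e$ and of the element $g$ in part~(2).

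Let $h_{i,t}$ be the product of the first $t-1$ factors of $w_i$, and set $L_{i,t}=h_{i,t}\alpha_t$. This geodesic contains a segment $\s_{i,t}$ of length $en_{i,t}|a|\in[\Lambda,2\Lambda]$, whose endpoints are within $O(1)$ of $h_{i,t}o$ and $h_{i,t+1}o$. Joining these segments by paths of length $O(1)$, we obtain a path $P_i$ from $o$ to $w_io$.

\smallskip
{\bf Claim 1:} \emph{$L_{i,1},\dots,L_{i,T}$ are pairwise inequivalent.}

\smallskip
Consecutive ones are inequivalent, as $L_{i,t}=h_{i,t+1}\alpha_t$. Suppose that $L_{i,u}$ and $L_{i,t}$ are equivalent, with $t-u\geq2$ minimal. The part of $P_i$ strictly between $\s_{i,u}$ and $\s_{i,t}$ can be closed up by a segment of $L_{i,u}$ and $O(1)$ further edges. By Lemma~\ref{axes}(2), all but $O(1)$ hyperplanes of $\s_{i,u+1}$ are crossed exactly once by this loop. That is impossible for large $e$.

\smallskip
By Claim~1 and Lemma~\ref{axes}(2), all but $O(1)$ edges of $P_i$ are dual to hyperplanes that $P_i$ crosses exactly once. So, up to $O(1)$ elements, $\W(\beta_i)$ is the disjoint union of the sets $\W(\s_{i,t})$. In particular, $\beta_i$ has length at least $T\Lambda-O(1)\geq Cq$. Part~(1) follows from Lemma~\ref{axes}(1).

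Suppose now that $\mathcal S=\W(\beta_i)\cap\W(g\beta_j)$ has more than $q$ elements.

\smallskip
{\bf Claim 2:} \emph{We have $i=j$. Moreover, for $m+1$ consecutive values of $t$, the geodesics $L_{i,t}$ and $gL_{i,t}$ are equivalent, and $\W(\s_{i,t})$ and $\W(g\s_{i,t})$ agree up to $O(1)$ elements.}

\smallskip
Let $t_0$ and $t_1$ be the least and greatest $t$ for which $\mathcal S$ meets $\W(\s_{i,t})$, and pick corresponding hyperplanes $\mf u_0,\mf u_1\in\mathcal S$. We have $\#\mathcal S\leq2\Lambda(t_1-t_0+1)+O(1)$, so at least $3m+5$ values of $t$ lie strictly between $t_0$ and $t_1$. For such a $t$, all but $O(1)$ hyperplanes of $\s_{i,t}$ separate $\mf u_0$ from $\mf u_1$, and hence lie in $\mathcal S$. By Claim~1 and Lemma~\ref{axes}(2), there is a unique $u=u(t)$ such that $gL_{j,u}$ is equivalent to $L_{i,t}$, and
\[\W(\s_{i,t})\cu\W(g\s_{j,u})\quad\text{up to $O(1)$ elements.}\]

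The map $t\mapsto u(t)$ is injective. Apart from at most two values of $t$, the index $u(t)$ is therefore neither the least nor the greatest $u$ for which $\mathcal S$ meets $\W(g\s_{j,u})$. For the remaining $t$, the same argument gives the reverse inclusion. The segments $\s_{i,t}$ and $\s_{j,u}$ then have the same length up to $O(1)$, which forces $(j,u)=(i,t)$ for large $e$. Removing two values from $3m+5$ consecutive ones leaves $m+1$ consecutive ones, proving the claim.

\smallskip
Let $t$ and $t+1$ be two of the values given by Claim~2. Pick a hyperplane $\mf v$ common to $\s_{i,t}$ and $g\s_{i,t}$ that is crossed exactly once by each of $P_i$ and $gP_i$. Pick a hyperplane $\mf v'$ common to $\s_{i,t+1}$ and $g\s_{i,t+1}$ that is disjoint from $\mf v$. Both $L_{i,t}$ and $gL_{i,t}$ cross $\mf v$ towards the side containing $\mf v'$. Since both ends of $L_{i,t}$ move arbitrarily far from $\mf v$, the element $g$ does not exchange these ends.

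So $h_{i,t}^{-1}gh_{i,t}$ lies in $E_t^+$ and commutes with $a_t$. It therefore equals $h_{i,t+1}^{-1}gh_{i,t+1}$. This holds for $m$ consecutive values of $t$, so a conjugate of $g$ lies in all the groups $E_t$. Thus $g=1$.
\end{proof}

\subsection{Proof of the main results.}

\begin{proof}[Proof of Theorem~\ref{common}]
By induction, and repeating a group if $m=1$, it suffices to treat the case $m=2$. Replace $G_1$ and $G_2$ with the quotients given by Lemma~\ref{prepare}, acting on complexes $X_1$ and $X_2$. Let $G_3=H\times F_2$ act geometrically on a $\CAT$ cube complex $X_3$, and let $G_4=\langle f\rangle\cong\Z$ act on the line $X_4=\R$. Fix vertices $o_i\in X_i$ and set
\[G=G_1*G_2*G_3*G_4.\]
Form a complex $X$ from one vertex for each $g\in G$ and one copy $gX_i$ of $X_i$ for each coset $gG_i$, by joining each $g$ to the vertices $go_i$ with edges. This is a tree of $\CAT$ cube complexes, so it is a $\CAT$ cube complex. The group $G$ acts geometrically on it.

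\smallskip
{\bf The relators.} Choose finite generating sets of the $G_i$ that do not contain $1$. Let $\Delta$ be the maximum of $d(o_i,xo_i)+4$ over all $i$ and all generators $x$ of $G_i$. Apply Proposition~\ref{words} to $G_1$ and to $G_2$, with $C=720$ and a common $q\geq\Delta$. In this way, we assign distinct words $w_x$, with geodesics $\beta_x$, to the generators $x$, taking $w_x\in G_2$ if $x\in G_1$ and $w_x\in G_1$ otherwise. Set $r_x=xw_x$, and let $Q$ be the quotient of $G$ by the normal closure of all the $r_x$.

The image of $G_1$ in $Q$ contains the images of the other three factors, and it is contained in the image of $G_2$. So both $G_1$ and $G_2$ surject onto $Q$.

The element $r_x$ has a combinatorial axis $\g_x$ that alternates between \emph{long} segments, which are translates of $\beta_x$, and \emph{short} segments of length at most $\Delta$. Each short segment consists of a translate of a geodesic from $o_i$ to $xo_i$, together with four connecting edges. We take as lines the translates of the $\g_x$ and of the axis $X_4$ of $f$.

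\smallskip
{\bf Claim:} \emph{This system of lines is $3q$--thin.}

\smallskip
Transverse hyperplanes lie in a common copy of some $X_i$. So condition~(1) of Definition~\ref{thin} follows from Proposition~\ref{words}(1) and the inequality $\Delta\leq q$. A translate of $X_4$ shares at most $\Delta$ hyperplanes with any other line.

Consider two distinct translates $\g,\g'$ of relator axes. Within any one copy of an $X_i$, they share at most $q$ hyperplanes. This is clear if one of them meets the copy within a short segment. Otherwise it follows from Proposition~\ref{words}(2), since an element $h$ and a generator $x$ determine the line with long segment $h\beta_x$.

The projections of $\g$ and $\g'$ to the underlying tree overlap in a segment, possibly empty. If a copy of some $X_i$ corresponds to an interior vertex of this segment, the two lines enter and leave it at the same points, and so cross the same hyperplanes in it. As long segments have length greater than $q$, this copy contains no long segment of $\g$. Hence the shared hyperplanes are confined to two consecutive long segments of $\g$ and the short segment between them. There are at most $2q+\Delta\leq3q$ of them, which proves the claim.

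\smallskip
We have $|r_x|\geq720q=240\cdot3q$. So Theorem~\ref{criterion} applies, with all exponents equal to $1$ and with $f$ as the one element that is not killed. Thus $Q$ is cubulable. The orbit $G_3o_3\cu X_3$ is crossed by at most $\Delta$ hyperplanes of each line, so $G_3=H\times F_2$ embeds in $Q$. In particular, $Q$ is not virtually cyclic, and so it is acylindrically hyperbolic. If the original groups are torsion-free, then so is $G$, and hence so is $Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
Let $B$ be an infinite simple group acting geometrically on a product of two trees \cite{BM}. The free product $B*B$ is acylindrically hyperbolic and cubulable, and it has no nontrivial finite quotients. By \cite{Gen}, there is an acylindrically hyperbolic cubulable group $P$ with property $({\rm FW}_n)$. Apply Theorem~\ref{common} to the four groups $G$, $F_2$, $B*B$ and $P$, and to $H$. The three required properties pass to quotients.
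\end{proof}

\end{document}
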